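# Boundary qKZ equation and Razumov–Stroganov sum rules at arbitrary loop weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco's sum rule for open $A_{k-1}$ models holds at one root of unity and without boundary fields. We remove both restrictions. For every $q$, the squared norm of the level one polynomial solution of the boundary qKZ equation is a single Koornwinder polynomial, for which we give an explicit formula. At the Razumov–Stroganov point it splits into two symplectic characters. Expanding around that point, we prove the conjectured probability of convex transitions and extend it to all sizes $N=kn$.

## 1. Introduction

At special values of their parameters, some integrable lattice models have ground states whose entries add up to classical combinatorial numbers. The first example was the O(1) loop model, where one meets the number of alternating sign matrices [2]. Such sum rules are proved by introducing spectral parameters and solving a quantum Knizhnik–Zamolodchikov (qKZ) equation [3, 4].

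Di Francesco [1] treated the open $A_{k-1}$ models. He considered a polynomial solution $\Psi$ of the level one boundary qKZ equation in $N=kn$ variables. When the loop weight is $\tau=2\cos\frac{\pi}{k+1}$, the Hecke generators have a common left eigenvector $v$, and $v\cdot\Psi$ is a symplectic character. For generic $\tau$ the solution still exists, but $v$ does not.

Later work has mostly concerned $k=2$. In that case, homogeneous sums at generic $\tau$ were evaluated in [5]. Quadratic sum rules at the Razumov–Stroganov point were obtained on the cylinder in [6]. Boundary fields were introduced in [7], and the corresponding scalar products at that point were expressed through symplectic characters in [8]. Polynomial solutions of boundary qKZ equations were related to nonsymmetric Koornwinder polynomials in [9].

In this paper we pair $\Psi$ with itself instead of with $v$. After setting up the equations in Sect. 2, we solve them for all $k$ with boundary fields in Sect. 3. In Sect. 4.1 we show that
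$$\sum_w\Psi_w(1/z)\,\Psi_w(z)$$
is a Koornwinder polynomial **for every $q$**. In Sect. 4.2 we find that it factors into two symplectic characters at the Razumov–Stroganov point. With no field, this is the square of the sum rule of [1]. In Sect. 4.3 we move away from that point and obtain the probability of a convex transition,
$$C(n,k)=\frac{(k-1)\big((8k+2)n^2+3kn+k+4\big)}{6(kn-1)(2kn+1)}.\tag{1.1}$$
The case $n=2$ was conjectured in [1]. The case $k=2$ is equivalent to Conjecture III of [10] on the open raise and peel model, whose periodic counterpart is treated in [11].

Several ideas are borrowed. The link between wheel conditions and Macdonald–Koornwinder polynomials comes from [12], and its relevance to qKZ from [13]. Formula (4.3) uses a biorthogonality of the kind found in [14], and deforms the symmetrization formula for Read–Rezayi states [15]. Logarithmic derivatives of sum rules were used to compute currents in [16].

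## 2. The boundary qKZ equation with magnetic fields

### 2.1. R matrix and path representation

Fix $k\ge2$, $n\ge1$ and $N=kn$. Put $t=q^2$, $\tau=q+q^{-1}$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$. Our $q$ is minus that of [1], so the Razumov–Stroganov point is $q_0=e^{i\pi/(k+1)}$. Parameters are indeterminates unless they are specified.

The space $(\mathbb C^k)^{\otimes N}$ has a basis of words $w$ in the letters $1,\dots,k$. Let $\langle\ ,\ \rangle$ be the bilinear form for which the words are orthonormal. The Hecke generator $e_i$ acts on the letters at positions $i,i+1$. For $m<m'$,
$$e|mm\rangle=0,\qquad e|mm'\rangle=q|mm'\rangle-|m'm\rangle,\qquad e|m'm\rangle=q^{-1}|m'm\rangle-|mm'\rangle .$$
The matrices
$$\check R_i(z,w)=1+\frac{q(z-w)}{w-tz}\,(\tau-e_i)\tag{2.1}$$
are symmetric, solve the Yang–Baxter equation and commute with $U_q(\mathfrak{sl}_k)$. They also satisfy $\check R_i(1/z,1/w)=\check R_i(w,z)=\check R_i(z,w)^{-1}$.

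We use standard facts on Hecke algebras [17]. The $U_q(\mathfrak{sl}_k)$ singlets form the Specht module of the rectangle with $k$ rows and $n$ columns. This is the path representation of [1]. It is irreducible for generic $q$. At every $q$ it is generated by $\omega^{\otimes n}$, where
$$\omega=\sum_{\rho\in S_k}(-q)^{-\ell(\rho)}|\rho\rangle,\qquad \langle\omega,\omega\rangle=q^{-\binom k2}[k]! .$$

Our vectors will be supported on words containing each letter $n$ times. We write $w_+=1^n2^n\cdots k^n$, $w_-=k^n\cdots 2^n1^n$ and $B_m=\{(m-1)n+1,\dots,mn\}$.

### 2.2. qKZ equations

Choose $0\le a<k$ and put $b=k-a$. Call a letter *low* if it is at most $a$, and *high* otherwise. Let $\phi_m(z)=1-\beta/z$ for low $m$, and $\phi_m(z)=1$ for high $m$. The level one system, with shift $s=t^{k+1}$, reads
$$\Psi(\dots,z_{i+1},z_i,\dots)=\check R_i(z_i,z_{i+1})\,\Psi(z),\tag{2.2a}$$
$$\Psi_w/\phi_{w_1}(z_1)\ \text{ is invariant under }z_1\to1/z_1,\tag{2.2b}$$
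$$\Psi_w/\phi_{w_N}(t^{-b}z_N)\ \text{ is invariant under }z_N\to s/z_N.\tag{2.2c}$$
The last two lines are reflections with diagonal $K$ matrices. For $a=0$ we recover the system of [1] at $r=1$, after dividing the solution by $\prod z_i^{n-1}$. Any other $r\ne0$ is reached by rescaling the $z_i$.

Let $\partial_i=z_i\,\partial/\partial z_i$ and $H=\sum_{i<N}(\tau-e_i)$. Differentiating (2.2a) and summing over $i$ gives
$$H\Psi=(q-q^{-1})(\partial_1-\partial_N)\Psi\qquad\text{at }z_1=\dots=z_N=1.\tag{2.3}$$
Let $\Pi_i$ project onto a low letter at position $i$. When $s=1$, equations (2.2b,c) turn (2.3) into the statement that $\Psi$ is a zero mode of
$$H+(q-q^{-1})\Big(\frac{t^b\beta}{1-t^b\beta}\,\Pi_N-\frac{\beta}{1-\beta}\,\Pi_1\Big).$$
Thus $\beta$ is a boundary magnetic field.

To write (2.2a) in components, we use the Demazure–Lusztig operators
$$T_if=\frac{(t-1)z_i\,f+(z_{i+1}-tz_i)\,f(\dots,z_{i+1},z_i,\dots)}{q(z_i-z_{i+1})}.$$
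They preserve Laurent polynomials, obey the braid relations and satisfy $(T_i-q)(T_i+q^{-1})=0$. The following properties are read off the definition.

- **(T1)** $T_i$ commutes with functions symmetric in $z_i,z_{i+1}$, and $(q-T_i)f$ is always such a function.
- **(T2)** $T_if=qf$ if and only if $f/(z_{i+1}-tz_i)$ is symmetric in $z_i,z_{i+1}$.
- **(T3)** $T_i\,z_i^{-1}=z_{i+1}^{-1}\,T_i^{-1}$.
- **(T4)** $T_if=-q^{-1}f$ on the hyperplane $z_{i+1}=tz_i$.

Equation (2.2a) is equivalent to
$$T_i\Psi_{\cdots mm'\cdots}=\Psi_{\cdots m'm\cdots}\quad(m<m'),\qquad T_i\Psi_{\cdots mm\cdots}=q\,\Psi_{\cdots mm\cdots}.\tag{2.4}$$
Hence a solution of given weight is determined by its component on the increasing word. That component may be any function satisfying $T_if=qf$ wherever the letters $i,i+1$ of that word agree.

## 3. Polynomial solutions at level one

### 3.1. No field

Let $\Psi^0$ be the solution of (2.2a) with $\Psi^0_{w_+}=f$, where
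$$f=\prod_{m=1}^k\ \prod_{i<j\in B_m}(z_j-tz_i)\Big(1-\frac{t^m}{z_iz_j}\Big).\tag{3.1}$$
This is the solution of [1]. We include a proof of its properties.

**Proposition 1.** *The vector $\Psi^0$ is a singlet. It is invariant under $z_1\to1/z_1$ and under $z_N\to s/z_N$. Moreover $\Psi^0_{w_-}=(-q)^{-n\binom k2}f$.*

*Proof.* We use the identity
$$(z_j-tz_i)\Big(1-\frac{t^m}{z_iz_j}\Big)=\Big(z_j+\frac{t^{m+1}}{z_j}\Big)-t\Big(z_i+\frac{t^{m-1}}{z_i}\Big).\tag{3.2}$$

The raising operator $E_m$ changes one letter $m+1$ into $m$, with a power of $q$ as coefficient. The vector $E_m\Psi^0$ solves (2.2a), so it vanishes if its component $g$ on the increasing word does.

Let $J=B_m\cup\{mn+1\}$, and let $A$ denote antisymmetrization in the variables indexed by $J$. The polynomial $g$ is obtained from $f$ by applying a polynomial in the $T_i$ with $i,i+1\in J$. By (T1), $AT_i=qA$. Hence $Ag$ is a multiple of $Af$.

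Put $Y_i=z_i+t^m/z_i$. Antisymmetrizing the $m$-th factor of $f$ over $B_m$ gives a multiple of $\prod_{i<j\in B_m}(Y_j-Y_i)$. By (3.2), $f$ depends on $z_{mn+1}$ as a polynomial of degree $n-1$ in $Y_{mn+1}$. So $Af$ is the antisymmetrization of a polynomial of degree at most $n-1$ in each of $n+1$ variables, and it vanishes.

By (T2), $g$ is $\prod_{i<j\in J}(z_j-tz_i)$ times a function symmetric in $J$. This product is not killed by $A$, as one sees at $t=1$. Thus $g=0$. Having weight zero and being killed by every $E_m$, the vector $\Psi^0$ is a singlet.

By (3.2), $f$ is invariant under both reflections. The components with first letter $1$ are obtained from $f$ by $T_2,\dots,T_{N-1}$, so they are invariant under $z_1\to1/z_1$. A singlet is determined by these components, because $\mathbb C^k$ is irreducible. This proves the left reflection. The right one follows in the same way from the components with last letter $k$.

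Finally, an $\mathfrak{sl}_2$ singlet $x$ satisfies $x_{2^n1^n}=(-q)^{-n}x_{1^n2^n}$. Indeed, among the noncrossing products of arches $|12\rangle-q^{-1}|21\rangle$, only the fully nested one has these components. We pass from $w_+$ to $w_-$ by $\binom k2$ such exchanges of consecutive letters. ∎

### 3.2. Switching on the field

Let $\Psi$ be the solution of (2.2a) with
$$\Psi_{w_+}=f\,\prod_{i\le an}(1-\beta/z_i).\tag{3.3}$$
Its components are Laurent polynomials with coefficients in $\mathbb Z[q^{\pm1},\beta]$. For $a=0$ it equals $\Psi^0$.

**Proposition 2.** *The vector $\Psi$ solves (2.2). Furthermore,*
$$\Psi_w=\Psi^0_w\prod_{i\le an}(1-\beta/z_i)\quad\text{if the low letters of $w$ precede its high letters},\tag{3.4}$$
$$\Psi_w=\Psi^0_w\prod_{i>bn}(1-t^b\beta/z_i)\quad\text{if the high letters of $w$ precede its low letters}.\tag{3.5}$$

*Proof.* Formula (3.4) follows from (T1).

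Suppose that $w$ has a low letter at position $j$, immediately followed by $(a+1)^n\cdots k^n$. Put $j'=j+bn$, and let $w^*$ be the word obtained by moving that letter to position $j'$. We claim that
$$T_{j'-1}\cdots T_j\,(1-\beta/z_j)\,\Psi^0_w=(1-t^b\beta/z_{j'})\,\Psi^0_{w^*}.\tag{3.6}$$

The components of $\Psi^0$ span the rectangular Specht module. Under $T_{j+1},\dots,T_{j'-1}$, the component $\Psi^0_w$ generates only shapes that dominate $(n^b)$ and fit in the rectangle. The only such shape is $(n^b)$. The only box that can be added to it inside the rectangle has content $-b$. Therefore the Jucys–Murphy element $T_j\cdots T_{j'-1}T_{j'-1}\cdots T_j$ acts on $\Psi^0_w$ by $t^{-b}$. Using (T3),
$$T_{j'-1}\cdots T_j\,z_j^{-1}\Psi^0_w=z_{j'}^{-1}\,T_{j'-1}^{-1}\cdots T_j^{-1}\Psi^0_w=t^b z_{j'}^{-1}\Psi^0_{w^*}.$$
This proves (3.6).

Apply (3.6) for $j=an,an-1,\dots,1$, starting from $w_+$. The other factors commute with the operators used at each step. We get (3.5) for the word $(a+1)^n\cdots k^n1^n\cdots a^n$, and then for all the stated words by (T1).

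The components with a given first letter are related to each other by $T_2^{\pm1},\dots,T_{N-1}^{\pm1}$. It is therefore enough to check (2.2b) on one word for each first letter. Such a word is provided by (3.4) for a low letter and by (3.5) for a high one, and Proposition 1 completes the check. The same argument, applied to the last letter, gives (2.2c). ∎

### 3.3. Vanishing conditions

Suppose that $z_1,\dots,z_j$ form a string, meaning $z_{i+1}=tz_i$ for $i<j$. By (T4) and (2.4), permuting the first $j$ letters of $w$ multiplies $\Psi_w$ by a power of $-q$. Also, $\Psi_w$ vanishes if two of these letters agree.

Among $k+1$ letters, two must agree. Among $b+1$ distinct letters, one is low and can be moved to the first position. Components with a low first letter vanish at $z_1=\beta$, since they are obtained from those in (3.4) by $T_2^{\pm1},\dots,T_{N-1}^{\pm1}$. Hence
$$\Psi(z,tz,\dots,t^kz,\dots)=0,\qquad \Psi(\beta,t\beta,\dots,t^b\beta,\dots)=0.\tag{3.7}$$

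## 4. Sum rules

### 4.1. The sum rule for arbitrary $q$

Define
$$\mathcal N(z)=\big\langle\Psi(1/z_1,\dots,1/z_N),\,\Psi(z_1,\dots,z_N)\big\rangle .$$
The matrices in (2.2a,b) are symmetric and are inverted by $z\to1/z$. So $\mathcal N$ is *invariant*, by which we mean unchanged under all permutations and inversions of the $z_i$. Its *degree* is its degree as a polynomial in $y_i=z_i+1/z_i$.

Recall Koornwinder's operator [18],
$$\mathcal D=\sum_{i}\sum_{\pm}\frac{\prod_{l=1}^4(1-\alpha_lz_i^{\pm1})}{(1-z_i^{\pm2})(1-pz_i^{\pm2})}\prod_{j\ne i}\frac{(1-tz_i^{\pm1}z_j)(1-tz_i^{\pm1}/z_j)}{(1-z_i^{\pm1}z_j)(1-z_i^{\pm1}/z_j)}\,(S_i^{\pm1}-1),$$
where $S_i$ multiplies $z_i$ by $p$. On invariant Laurent polynomials it is triangular in the monomial basis for the dominance order. Its eigenvalues are
$$\sum_i\Big(p^{-1}\alpha_1\alpha_2\alpha_3\alpha_4\,t^{2N-i-1}(p^{\mu_i}-1)+t^{i-1}(p^{-\mu_i}-1)\Big),\tag{4.1}$$
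and its monic eigenfunctions are the polynomials $P_\mu(z;p,t;\alpha_1,\dots,\alpha_4)$. We need the partition
$$\lambda=\big((2n-1)^a,(2n-2)^b,(2n-3)^a,(2n-4)^b,\dots,1^a,0^b\big).$$

**Theorem 1.** *For all $k,n,a$, and with $\alpha_3,\alpha_4$ generic, the Koornwinder polynomial below is well defined and*
$$\mathcal N=\gamma\,P_\lambda\big(z;\,t^{-k-1},t;\ \beta,\,t^{-b}/\beta,\,\alpha_3,\alpha_4\big),\qquad \gamma=q^{k(k+3)\binom n2}\Big(q^{ab-\binom k2}(-\beta)^a[a]!\,[b]!\Big)^n.\tag{4.2}$$
*Explicitly,*
$$\begin{aligned}\mathcal N=(-q)^{-n\binom k2}\sum_{I}\ &\prod_{m=1}^k\prod_{i<j\in I_m}\Big(1-\frac{tz_i}{z_j}\Big)\Big(1-\frac{tz_j}{z_i}\Big)\Big(1-\frac{t^m}{z_iz_j}\Big)\big(1-t^{k+1-m}z_iz_j\big)\\ \times&\prod_{m\le a}\prod_{i\in I_m}\Big(1-\frac{\beta}{z_i}\Big)(1-t^b\beta z_i)\ \prod_{m<m'}\prod_{i\in I_m,\,j\in I_{m'}}\frac{z_i-tz_j}{q(z_j-z_i)},\end{aligned}\tag{4.3}$$
*where $I=(I_1,\dots,I_k)$ runs over the ordered partitions of $\{1,\dots,N\}$ into sets of size $n$.*

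Formula (4.3) may be specialized at any $q\neq0$. Formula (4.2) shows that this $P_\lambda$ remains regular wherever $\gamma\ne0$.

**The explicit formula.** Let $z_I$ list the variables of $I_1$, then those of $I_2$, and so on, with indices increasing inside each set. Let $z^I$ be the list with the sets in the opposite order. For any reordering $z'$ of $z$, let $\mathcal R(z')$ be the product of $\check R$ matrices such that $\Psi(z')=\mathcal R(z')\Psi(z)$. Put
$$\xi_I=\langle w_+|\,\mathcal R(z_I),\qquad \eta_J=\mathcal R(z^J)^{-1}|w_-\rangle .$$
Then $\xi_I\Psi(z)=\Psi_{w_+}(z_I)$ and $\langle\Psi(1/z),\eta_J\rangle=\Psi_{w_-}(1/z^J)$.

The number $\xi_I\eta_J$ is a matrix element of a product of $\check R$ matrices along a reduced word of the permutation $\rho$ taking $z^J$ to $z_I$. Each factor either exchanges two letters or leaves them in place. So this number vanishes unless some $\rho'\le\rho$ in Bruhat order takes $w_-$ to $w_+$.

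The permutations taking $w_-$ to $w_+$ form the top coset of $S_n^k$, which is an upper set in Bruhat order. This forces $I=J$. In that case $\rho$ is the shortest element of the coset, and every factor must exchange its letters. By (2.1),
$$\xi_I\eta_J=\delta_{IJ}\prod_{m<m'}\prod_{i\in I_m,\,j\in I_{m'}}\frac{q(z_j-z_i)}{z_i-tz_j}.$$
There are as many $I$ as words, so $\sum_I\eta_I\xi_I/(\xi_I\eta_I)$ is the identity. Insert it in $\mathcal N$, and use (3.3), (3.5) and Proposition 1. This gives (4.3).

Formula (4.3) shows that $\mathcal N$ has degree at most $|\lambda|$. Now let $z_1\gg\dots\gg z_N\gg1$. In the term $I$:

- a pair $i<j$ in $I_m$ contributes $t^{k+2-m}z_i^2$;
- an index in $I_1\cup\dots\cup I_a$ contributes $-t^b\beta z_i$;
- a factor of the last product tends to $-q^{-1}$ if $i<j$, and to $-q$ otherwise.

The resulting exponents are a rearrangement of $\lambda$. Cut $1,\dots,N$ into $n$ consecutive groups of $k$ indices. The exponents are in decreasing order exactly when each group meets every $I_m$ once, with the sets $I_1,\dots,I_a$ first. For such $I$, the factors of the last product between different groups multiply to $1$. Those within a group sum to $(-1)^{\binom k2}q^{-ab}[a]![b]!$. Collecting factors, the coefficient of $z^\lambda$ in $\mathcal N$ is $\gamma$.

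**A characterization.** Consider the following conditions on an invariant Laurent polynomial $P$. They are void when there are too few variables.

- **(W1)** $P(u,tz,t^2z,\dots,t^kz,z_{k+2},\dots)$ is divisible by $(u-z)(u-t^{k+1}z)$.
- **(W2)** $P(\beta,t\beta,\dots,t^b\beta,z_{b+2},\dots)=0$.

For generic $q$, (W1) just says that $P$ vanishes on strings of length $k+1$. So $\mathcal N$ satisfies both conditions, by (3.7). The divisor in (W1) is monic in $u$, so both conditions survive every specialization of $q$.

**Lemma.** *If $[k]!\neq0$, an invariant Laurent polynomial of degree at most $|\lambda|$ that satisfies (W1) and (W2) is determined by its coefficient of $z^\lambda$.*

*Proof.* Let $P\neq0$ be such a polynomial. Let $\mu$ be the largest partition such that $z^\mu$ occurs in $P$, where partitions are ordered first by size and then lexicographically. We show that $\mu=\lambda$.

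Suppose that $\mu_i-\mu_{i+k}\le1$, and put $J=\{i,\dots,i+k\}$. Take the coefficient of $\prod_{j\notin J}z_j^{\mu_j}$ in $P$, and then its homogeneous part of degree $\sum_{j\in J}\mu_j$. This part still satisfies (W1). It contains only permutations of $\prod_{j\in J}z_j^{\mu_j}$. Indeed, a negative exponent would produce a partition of larger size, and less balanced exponents would produce one that strictly dominates $\mu$.

So this part is a monomial times an elementary symmetric function of degree $l\le k$. After the substitution in (W1), it is a monomial times a polynomial of degree at most one in $u$. That polynomial is nonzero, since its value at $u=0$ is a monomial times $[k]!/([l]![k-l]!)$. This contradicts (W1). Hence $\mu_i\ge\mu_{i+k}+2$ for all $i$.

Suppose next that $a\ge1$ and $\mu_{N-b}=0$. By maximality of $|\mu|$, the coefficient of $\prod_{j<N-b}z_j^{\mu_j}$ is a nonzero constant. This contradicts (W2). Hence $\mu_{N-b}\ge1$.

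These inequalities give $\mu_i\ge\lambda_i$ for all $i$. Since $|\mu|\le|\lambda|$, we have $\mu=\lambda$. ∎

**The Koornwinder polynomial.** Take $q$ generic, $p=t^{-k-1}$, $\alpha_1=\beta$ and $\alpha_2=t^{-b}/\beta$.

On a string, the coefficient of $S_i$ in $\mathcal D$ vanishes for every member but the last. That of $S_i^{-1}$ vanishes for every member but the first. For a string of length $k+1$, the two remaining shifts produce strings of length $k+1$ again. For the string in (W2), their coefficients vanish by the choice of $\alpha_1,\alpha_2$. Shifts of the other variables leave the string intact. Thus $\mathcal D$ preserves (W1) and (W2). It does not raise the degree, so by the Lemma $\mathcal N$ is an eigenfunction. By triangularity, its eigenvalue is that of $\lambda$.

It remains to see that no partition $\mu\ne\lambda$ has the same eigenvalue. Otherwise, by (4.1), the numbers $m_i=i+(k+1)\lambda_i$ and $m_i'=i+(k+1)\mu_i$ would form the same multiset.

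Along each residue class of $i$ modulo $k+1$, the sequence $m$ is strictly decreasing, and $m'$ is a rearrangement of it. So $m'_{j+k+1}>m'_j$ for some $j$. This forces $\mu_j=\dots=\mu_{j+k+1}$, and $m'$ then contains $k+2$ consecutive integers. But $m_{i+k}=m_i-(k+2)$, so $m$ meets at most $k$ classes modulo $k+2$. This is a contradiction.

The eigenvalue is therefore simple, $P_\lambda$ is well defined, and Theorem 1 follows. ∎

For illustration, take $k=2$ and $a=0$. With $Q_{ij}=y_i^2+y_j^2-(t+t^{-1})y_iy_j+(t-t^{-1})^2$, we have
$$P_\lambda=\prod_{i<j}\frac{Q_{ij}}{y_i-y_j}\ \operatorname{Pf}\Big(\frac{y_i-y_j}{Q_{ij}}\Big).\tag{4.4}$$
Indeed, the right side is a symmetric polynomial in $y$ of degree $|\lambda|$, with leading term $z^\lambda$. On a string of length three, $Q_{12}=Q_{23}=0$, and no term of the Pfaffian cancels both zeros. So the Lemma applies.

Formula (4.4) extends the Pfaffian of [1] to all $q$, and (4.3) plays its role for higher $k$. For $n=2$ one finds $P_\lambda(1,1,1,1)=(q-q^{-1})^8(\tau^4+5\tau^2+3)$.

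### 4.2. The Razumov–Stroganov point

Let $d_1<d_2<\cdots$ be the positive integers not divisible by $k+1$, and set
$$\chi_M(z_1,\dots,z_M)=\frac{\det\big(z_i^{d_j}-z_i^{-d_j}\big)}{\det\big(z_i^{j}-z_i^{-j}\big)} .$$
This is the character of $Sp_{2M}$ whose highest weight has parts $\lfloor (M-i)/k\rfloor$, for $i=1,\dots,M$.

**Theorem 2.** *At $q=q_0$,*
$$\mathcal N=\gamma\ \chi_N(z_1,\dots,z_N)\ \chi_{N+a}(z_1,\dots,z_N,\,t^{b+1}\beta,\dots,t^k\beta).\tag{4.5}$$

*Proof.* Here $t$ is a primitive root of unity of order $k+1$. On a string of length $k+1$, the corresponding rows of the numerator of $\chi_M$ sum to zero. So both characters vanish there, and their product has the double zero required by (W1). The second character vanishes on the string in (W2), which its last $a$ arguments complete to length $k+1$. The product has degree $|\lambda|$ and leading term $z^\lambda$. Since $[k]!\ne0$ at $q_0$, the Lemma applies. ∎

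Let us recover the sum rule of [1]. At $q_0$ the singlet space carries a covector $v$ with $ve_i=\tau v$ for all $i$ and $v(\omega^{\otimes n})=1$ [1, 3]. It is the projection onto Wenzl's representation [19], which is one-dimensional at this point.

The $q$-antisymmetrizer on the $n$ groups of $k$ sites is a self-adjoint projector onto $\mathbb C\,\omega^{\otimes n}$, and it fixes $v$. So $v=\langle\omega^{\otimes n},\cdot\rangle/\langle\omega,\omega\rangle^n$. Since $\omega^{\otimes n}$ generates the module, it follows that
$$\langle x,x'\rangle=\langle\omega,\omega\rangle^n\,v(x)\,v(x')\qquad\text{for all singlets }x,x'.\tag{4.6}$$
The polynomial $v\cdot\Psi^0$ is invariant, by (2.2a,b). For $a=0$, formula (4.5) therefore gives
$$v\cdot\Psi^0=\pm\,q_0^{\frac12k(k+3)\binom n2}\,\chi_N,\tag{4.7}$$
which is the theorem of [1].

### 4.3. Near the Razumov–Stroganov point

From now on $a=0$, and the homogeneous point $z_i=1$ is understood. In the path basis of [1],
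$$e_i=\tau\,\theta_i+X_i ,\tag{4.8}$$
where $X_i$ does not depend on $q$. The matrix $\theta_i$ is diagonal, with entry $1$ if the path is convex at $i$ and $0$ otherwise. These are properties (P1) and (P2) of [1]. They are all that we use, and they hold for the Kazhdan–Lusztig basis of the Specht module.

Following [1], give the path $\pi$ the weight $v_\pi\Psi_\pi/(v\cdot\Psi)$ at $q_0$. Let $C(n,k)$ be the resulting mean proportion of convex transitions among the $N-1$ transitions of a path.

**Theorem 3.** *(i) Formula (1.1) holds for all $k\ge2$ and $n\ge1$.*

*(ii) Suppose that $0$ is an algebraically simple eigenvalue of $H$ on the singlets at $q_0$, as it is for $k=2$. Then its continuation is*
$$\mathcal E(q)=\frac{k+1}{2}\,(q-q^{-1})\log\frac q{q_0}\ \ \frac{d^2}{du^2}\log P_\lambda(1,\dots,1,e^u)\Big|_{u=0}+O\big((q-q_0)^3\big).\tag{4.9}$$

*Proof.* Put $\epsilon=2(k+1)\log(q/q_0)$, so that $s=e^\epsilon$. Let primes denote derivatives of $\Psi(1,\dots,1,e^u)$ at $u=0$. This function is even about $u=\epsilon/2$, so $\Psi'=-\frac\epsilon2\Psi''+O(\epsilon^3)$. Also $\partial_1\Psi=0$. Equation (2.3) becomes
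$$H\Psi=\tfrac{\epsilon}{2}(q-q^{-1})\,\Psi''+O(\epsilon^3).\tag{4.10}$$

(i) Let $\mathcal M=\sum_i(1-\theta_i)$ count the nonconvex transitions, and keep the coordinates of $v$ fixed in the path basis. Write $\tau_0$ for the value of $\tau$ at $q_0$. By (4.8), $vH=(\tau-\tau_0)\,v\mathcal M$. Moreover
$$\tau-\tau_0=\frac{(q-q^{-1})\,\epsilon}{2(k+1)}+O(\epsilon^2).$$
Apply $v$ to (4.10), divide by $\tau-\tau_0$ and let $q\to q_0$. By (4.7), the mean of $\mathcal M$ is $(k+1)\chi_N''/\chi_N$.

The ratio $\chi_N''/\chi_N$ is the Casimir eigenvalue divided by $\dim Sp_{2N}$, namely
$$\frac{\chi_N''}{\chi_N}=\frac{\sum_{j\le N}(d_j^2-j^2)}{N(2N+1)}.$$
Summing squares gives
$$\sum_{j\le N}d_j^2=\frac{N(k+1)\big(2n^2(k+1)-1\big)}6,\qquad\sum_{j\le N}(d_j^2-j^2)=\frac{N(n-1)\big((4k+2)n+k+2\big)}6 .$$
The mean number of nonconvex transitions is thus
$$\frac{(k+1)(n-1)\big((4k+2)n+k+2\big)}{6(2kn+1)}.$$
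Subtracting this from $kn-1$ and dividing by $kn-1$ gives (1.1).

(ii) We have
$$\mathcal N''=2\langle\Psi,\Psi''\rangle-2\langle\Psi',\Psi'\rangle=2\langle\Psi,\Psi''\rangle+O(\epsilon^2),$$
and $\mathcal N\neq0$ at $q_0$ by (4.5). By (4.10) and Theorem 1, the right side of (4.9) equals $\langle\Psi,H\Psi\rangle/\langle\Psi,\Psi\rangle$ up to $O(\epsilon^3)$.

Write $\Psi=\psi+\delta$, with $\psi$ in the eigenline of $\mathcal E$ and $\delta$ in the complementary spectral subspace. Since $H\Psi=O(\epsilon)$, we have $\delta=O(\epsilon)$. At $q_0$ the complementary subspace is $\ker v$, on which the form vanishes by (4.6). So the form is $O(\epsilon)$ on that subspace. As $H$ is self-adjoint,
$$\langle\Psi,(H-\mathcal E)\Psi\rangle=\langle\delta,(H-\mathcal E)\delta\rangle=O(\epsilon^3).$$
This proves (4.9).

For $k=2$, the matrix $-H$ at $q_0$ generates an irreducible Markov chain on Dyck paths, so the eigenvalue $0$ is simple. ∎

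For $n=2$, formula (1.1) reads
$$C(2,k)=\frac{(k-1)(13k+4)}{2(2k-1)(4k+1)},$$
as conjectured in [1].

For $k=2$ it gives $(3n^2+n+1)/(4n+1)$ peaks on average. A Dyck path has one valley fewer than it has peaks. The mean fraction of sites that are peaks or valleys is therefore
$$\frac{3N^2-2N+2}{(N-1)(4N+2)},$$
which is Conjecture III of [10].

For $k=2$, the Feynman–Kac formula identifies $-d^2\mathcal E/d\tau^2$ with the asymptotic variance rate of the time-integrated number of peaks. So (4.9) and (4.4) determine this variance in every even size. For $n=2$, the logarithmic derivative in (4.9) is
$$\frac{12(1+\tau^2)}{(4-\tau^2)(\tau^4+5\tau^2+3)}.$$
This gives $\mathcal E=\frac43(\tau-1)-\frac2{27}(\tau-1)^2+\cdots$, in agreement with the exact eigenvalue $\frac12\big(3\tau-\sqrt{\tau^2+8}\big)$.

## 5. Conclusion

The symplectic character of [1] is the square root of a specialization of a Koornwinder polynomial, and this polynomial gives the squared norm of the qKZ solution at every loop weight. The invariant form has rank one at the Razumov–Stroganov point, which is why the quadratic sum rule becomes linear there. A boundary field separates the two equal factors.

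Some questions remain. We have treated sizes $N=kn$ and diagonal boundary matrices with one free parameter. We have no closed form for the variance in (4.9). For $k>2$, part (ii) of Theorem 3 assumes a simple eigenvalue. This would follow by Perron–Frobenius from the positivity of $v$ asserted in [1], which we have not proved. All our other statements are independent of that assumption.

## References

[1] P. Di Francesco, *Boundary qKZ equation and generalized Razumov–Stroganov sum rules for open IRF models*, math-ph/0509011.

[2] M. Batchelor, J. de Gier, B. Nienhuis, cond-mat/0101385; A. Razumov, Yu. Stroganov, math.CO/0104216.

[3] P. Di Francesco, P. Zinn-Justin, math-ph/0410061 and math-ph/0508059.

[4] P. Di Francesco, *Inhomogeneous loop models with open boundaries*, math-ph/0504032.

[5] P. Di Francesco, P. Zinn-Justin, *Quantum Knizhnik–Zamolodchikov equation: reflecting boundary conditions and combinatorics*, arXiv:0709.3410.

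[6] P. Di Francesco, P. Zinn-Justin, J.-B. Zuber, *Sum rules for the ground states of the O(1) loop model on a cylinder*, math-ph/0603009.

[7] C. Hagendorf, J. Liénardy, *The open XXZ chain at Δ = −1/2 and the boundary quantum Knizhnik–Zamolodchikov equations*, arXiv:2008.03220.

[8] C. Hagendorf, G. Parez, *On the logarithmic bipartite fidelity of the open XXZ spin chain at Δ = −1/2*, SciPost Phys. 12 (2022) 199.

[9] M. Kasatani, RIMS Kôkyûroku 1765 (reporting joint work with K. Shigechi); J. Stokman, B. Vlaar, *Koornwinder polynomials and the XXZ spin chain*, arXiv:1310.5545.

[10] J. de Gier, B. Nienhuis, P. Pearce, V. Rittenberg, *The raise and peel model of a fluctuating interface*, cond-mat/0301430.

[11] A. Povolotsky, *Laws of large numbers in the raise and peel model*, arXiv:1903.10093.

[12] B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials*, IMRN 2003; M. Kasatani, Compositio Math. 141 (2005).

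[13] V. Pasquier, *Quantum incompressibility and Razumov Stroganov type conjectures*, cond-mat/0506075.

[14] V. Tarasov, A. Varchenko, Astérisque 246 (1997).

[15] A. Cappelli, L. Georgiev, I. Todorov, Nucl. Phys. B 599 (2001).

[16] J. de Gier, B. Nienhuis, A. Ponsaing, *Exact spin quantum Hall current between boundaries of a lattice strip*, Nucl. Phys. B 838 (2010).

[17] A. Mathas, *Iwahori–Hecke algebras and Schur algebras of the symmetric group*, AMS, 1999.

[18] T. Koornwinder, *Askey–Wilson polynomials for root systems of type BC*, Contemp. Math. 138 (1992).

[19] H. Wenzl, *Hecke algebras of type $A_n$ and subfactors*, Invent. Math. 92 (1988).
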